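\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title{Minimax Recovery and Forecasting for\\ Discretely Observed Functional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
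\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the minimax rates for recovering the current curve and for forecasting the next curve of a functional time series, when each of $N$ curves is measured with noise at $\lambda\geq 2$ random points. The series is an invertible linear process of regularity $H$. The loss is the excess risk over the best linear predictor that knows the model and uses the whole past. Both rates involve the term $(N\lambda^q)^{-q}$, where $q=2H/(2H+1)$. Smoothing each curve separately is rate optimal only if $\lambda$ is at least of order $N^{2H+1}$, and for $H>1/2$ the forecasting rate is not monotone in $\lambda$. The rates are attained by predictors that adapt to the regularity, the dynamics and the noise variance, in sparse and dense designs. No condition on eigenvalue gaps or on the smoothness of the autoregressive operators is needed.
\end{abstract}

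\section{Introduction}

A functional time series (FTS) is a sequence of dependent random curves, such as daily records of electricity load or of air pollution. The curves themselves are rarely available. One has, for each of $N$ curves, $\lambda$ noisy measurements at points that change from curve to curve. From these one wants to reconstruct the latest curve and to forecast the next one.

Most of the theory for such data concerns the first two moments. For independent curves, rates for the mean and the covariance, and the transition from sparse to dense designs, were obtained by \citet{cai2010,cai2011} and \citet{zhang2016}; see \citet{gupta2026} for a recent treatment. \citet{golovkine2022} showed how to learn the regularity of the curves from their replication. \citet{maissoro2024}, whose paper is our starting point, carried this idea over to weakly dependent series and built adaptive estimators of the mean and of the autocovariances.

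A main use of these estimators is to approximate the best linear unbiased predictor (BLUP). This is the PACE method of \citet{yao2005}, studied further by \citet{gajardo2021}. It was extended to FTS by \citet{rubin2020}, and with adaptive smoothing by \citet{maissoro2025}. Rates for the autocovariances do not tell how well the BLUP can be learned. The BLUP inverts a matrix of size $N\lambda$ whose condition number grows with $\lambda$, and it depends nonlinearly on the random design.

The available optimality results address other questions. Forecasting from complete curves has a long history \citep{bosq2000,kargin2008,aue2015}, and \citet{mas2026} have begun its minimax study. \citet{wang2020} allow discrete sampling and assume that the autoregressive kernels lie in a reproducing kernel Hilbert space. \citet{yan2026} find the minimax rates in functional linear regression with independent, discretely observed curves, for a loss which corresponds to predicting from a completely observed regressor. Regret bounds with respect to the Kalman filter are known in finite dimension \citep{tsiamis2020}. To our knowledge, the minimax cost of learning the BLUP of a discretely observed FTS has not been determined.

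In this paper we determine this cost up to logarithmic factors. For curves of regularity $H>0$, and with $q=2H/(2H+1)$, it is
\begin{align}
R_0(N,\lambda)&=\min\big\{(N\lambda^q)^{-q},\ \lambda^{-q}\big\}&&\text{for recovery,}\label{eq:R0}\\
R_1(N,\lambda)&=(N\lambda^q)^{-q}+N^{-2H}+\frac1N\min\Big\{(N\lambda)^{\frac1{4H+3}},\ N^{\frac1{2H+2}}\Big\}&&\text{for forecasting.}\label{eq:R1}
\end{align}
Both differ from the rate $(N\lambda)^{-q}+N^{-1}$ for the squared error of the mean, on which the usual distinction between sparse and dense data is based. The lower bounds hold for all $N$ and $\lambda$ and carry no logarithm. The upper bounds are attained without knowledge of $H$, from two measurements per curve to any power of $N$.

The upper bounds rest on three facts. First, the BLUP forgets the past at a geometric rate that does not depend on $\lambda$. Second, the excess risk of a plug-in predictor is bounded by a divergence between covariance operators in which the design no longer appears. Third, relative operator-norm constraints at all dyadic scales force this divergence to be small. Several ideas are borrowed. The forgetting argument is a stochastic relative of the stability criterion of \citet{datko1972}. Bounding a regret by a divergence between marginal laws is familiar in empirical Bayes theory \citep{jiang2009}. Adapting through the largest smoothness compatible with the data goes back to \citet{lepski1990}, and ridge penalties that vary with the output frequency were used by \citet{jin2023}.

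Section~\ref{sec:model} describes the model. Section~\ref{sec:rates} states and discusses the two theorems. Section~\ref{sec:proc} constructs the predictors. All proofs are in the Appendix.

\section{Functional Time Series}\label{sec:model}

Let $I=[0,1]$ and $\Hh=\LL^2(I)$. We write $\|\cdot\|$ for Hilbert space norms and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, $\preceq$ for the order on symmetric operators, and $\|W\|_p=(\EE\|W\|^p)^{1/p}$. Fix $H>0$, $L\geq1$ and $\rho\in(0,1)$, and set
\[
a=2H+1,\qquad q=2H/(2H+1)=1-1/a .
\]

\subsection{Data}

We observe the pairs $(Y_{n,i},T_{n,i})$, where
\begin{equation}\label{eq:data}
Y_{n,i}=X_n(T_{n,i})+\sigma(T_{n,i})\varepsilon_{n,i},\qquad 1\leq n\leq N,\quad 1\leq i\leq\lambda .
\end{equation}
\begin{enumerate}
\item[(H1)] The $T_{n,i}$ are i.i.d.\ uniform on $I$ and the $\varepsilon_{n,i}$ are i.i.d.\ standard normal. These two families and the series $\{X_n\}$ are independent.
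\item[(H2)] The $X_n$ are centered and have continuous paths. Every finite linear combination $W$ of the variables $X_n(t)$ satisfies $\|W\|_p\leq L\sqrt p\,\|W\|_2$ for all $p\geq2$.
\end{enumerate}

\subsection{The regularity}

Let $\delta=\lceil H\rceil-1$. A function $f$ from $I$ to a Hilbert space belongs to $\Sigma(H,L)$ if its derivatives of orders $0,\dots,\delta$ are bounded by $L$ and $\|f^{(\delta)}(s)-f^{(\delta)}(t)\|\leq L|s-t|^{H-\delta}$.
\begin{enumerate}
\item[(H3)] The map $t\mapsto X_n(t)\in\LL^2(\PP)$ and the function $\sigma^2$ belong to $\Sigma(H,L)$, and $\sigma^2\geq1/L$.
\end{enumerate}
For $H\leq1$ the condition on the increments reads $\EE\{X_n(s)-X_n(t)\}^2\leq L^2|s-t|^{2H}$. It is a one-sided, global form of the condition in \citet{maissoro2024}. The increments need not be bounded from below.

\subsection{Weak dependence}

\begin{enumerate}
\item[(H4)] $X_n=\sum_{k\geq0}\Phi_k\xi_{n-k}$, where the $\xi_n$ are i.i.d., centered and square integrable in $\Hh$. Here $\Phi_0=\Id$ and $\Phi_k=\sum_{i=1}^k\Psi_i\Phi_{k-i}$ for some operators $\Psi_i$ on $\Hh$, and $\|\Phi_k\|,\|\Psi_k\|\leq L\rho^k$.
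\end{enumerate}
The series is then stationary and $\LL^2$-$m$-approximable in the sense of \citet{hormann2010}, and
\begin{equation}\label{eq:AR}
X_n=\sum_{k\geq1}\Psi_kX_{n-k}+\xi_n .
\end{equation}

\begin{example}
Assumption (H4) holds for independent curves, and for the FAR(1) model $X_n=\Psi X_{n-1}+\xi_n$ with $\|\Psi\|\leq\rho$. It holds, for some $L$ and $\rho$, for every functional ARMA model whose two operator polynomials are invertible on the closed unit disc. The operators need not be compact.
\end{example}

\begin{example}
Let $\Psi$ be an integral operator with a Lipschitz kernel and spectral radius less than one, and let the $\xi_n$ be fractional Brownian motions of index $H$. The FAR(1) series satisfies the conditions on $\{X_n\}$ in (H2)--(H4), for some $L$ and $\rho$.
\end{example}

\begin{definition}
Let $\mathcal P(H,L,\rho)$ be the set of models satisfying (H1)--(H4). For $d\in\{0,1\}$, the BLUP $X^*_{N+d}(t)$ is the orthogonal projection of $X_{N+d}(t)$ on the span of all the $Y_{n,i}$ in \eqref{eq:data}, conditionally on the design. The \emph{excess risk} of a predictor $\widehat X$ is
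\[
\Ee_d(\widehat X)=\EE\|\widehat X-X_{N+d}\|^2-\EE\|X^*_{N+d}-X_{N+d}\|^2 .
\]
\end{definition}
The case $d=0$ is recovery and $d=1$ is forecasting. For Gaussian series the BLUP is the conditional expectation, and $\Ee_d(\widehat X)=\EE\|\widehat X-X^*_{N+d}\|^2$.

\section{Minimax rates}\label{sec:rates}

\begin{theorem}\label{thm:upper}
Let $\overline H\geq1$ be an integer. The predictors $\widehat X_N$ and $\widehat X_{N+1}$ of Section~\ref{sec:proc} depend only on the data and on $\overline H$. There is $c_0=c_0(\overline H)$ with the following property. For all $H\in(0,\overline H]$, $L\geq1$, $\rho\in(0,1)$ and $B>0$, for all $N$ large enough and all $2\leq\lambda\leq N^B$,
\[
\sup_{\mathcal P(H,L,\rho)}\Ee_d(\widehat X_{N+d})\leq(\log N)^{c_0}R_d(N,\lambda),\qquad d=0,1 .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $H>0$, $L\geq 1$ and $\rho\in(0,1)$ there is $c>0$ such that, for all $N\geq1$ and $\lambda\geq2$,
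\[
\inf_{\widehat X}\ \sup_{\mathcal P(H,L,\rho)}\Ee_d(\widehat X)\geq c\,R_d(N,\lambda),\qquad d=0,1,
\]
where the infimum is over all measurable functions of the data. The supremum may be restricted to Gaussian series with $\sigma\equiv1$ which are independent if $d=0$, and FAR(1) if $d=1$.
\end{theorem}

\begin{remark}[The effective sample size]
The term $(N\lambda^q)^{-q}$ can be read as follows. The measurements on one curve reveal about $\lambda^{1/a}$ of its scores. The BLUP attaches an unknown function to each score, and the $N\lambda$ measurements are shared among these functions. This leaves $N\lambda^q$ measurements for each. For bounded $\lambda$ both problems have the univariate rate $N^{-2H/(2H+1)}$. This is faster than the squared rate $N^{-H/(H+1)}$ of the bivariate smoothers commonly used for the autocovariances.
\end{remark}

\begin{remark}[When to smooth the curves separately]
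By Theorem~\ref{thm:lower} with $N=1$, any reconstruction based only on the curve's own measurements has worst-case excess risk of order at least $\lambda^{-q}$, even if $H$ is known. So, up to logarithms, the other curves improve the rate if and only if $\lambda\ll N^{2H+1}$. For $H=1/2$ this threshold is $N^2$, whereas the design is dense for the mean as soon as $\lambda\gg N$.
\end{remark}

\begin{remark}[The forecasting rate need not be monotone]
The rate $R_1$ is never of order $1/N$. For $H=1/2$ it is of order $N^{-1/2}\lambda^{-1/4}+N^{-2/3}$. For $H>1/2$ it first decreases with $\lambda$ and then increases. For instance, if $H=1$, it is $N^{-2/3}$ for bounded $\lambda$, $N^{-30/37}$ for $\lambda\asymp N^{12/37}$, and $N^{-3/4}$ for $\lambda\geq N^{3/4}$. This is possible because the benchmark improves with $\lambda$: the BLUP starts to use fine features of the past whose effect on the future is hard to learn.
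\end{remark}

\section{Adaptive recovery and forecasting}\label{sec:proc}

Set
\[
\ell=\log N,\qquad m=\lceil\ell^2\rceil,\qquad N_1=\lfloor N/(9m)\rfloor,\qquad \nu=N/\ell^{12},\qquad \eta=1/\lambda ,
\]
and let $\Gg$ be the set of multiples of $1/\ell$ in $(0,\overline H]$. For $1\leq b\leq 3N_1$, the $b$-th \emph{training block} consists of the $m+1$ consecutive curves ending at time $b(2m+1)$. These blocks are split into three subsamples of size $N_1$. The \emph{target block} consists of the $m+1$ curves ending at time $N+1$. Any two blocks are separated by at least $m$ curves.

The first $m$ curves of a block form its \emph{window}. We view a window as one random function $Z$ on $D=\{1,\dots,m\}\times I$, where each copy of $I$ carries Lebesgue measure. We list its measurements as $(Y_i,T_i)$ with $T_i\in D$. \emph{Clipping} a number or a function means projecting its values on $[-\ell,\ell]$.

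\subsection{Adaptive covariance estimator}

Let $E_j\subset\LL^2(D)$ consist of the functions that are polynomials of degree less than $\overline H$ on each dyadic interval of length $2^{-j}$. Let $P_j$ be the orthogonal projection on $E_j$, with kernel $P_j(s,t)$. Set $Q_0=P_0$ and $Q_j=P_j-P_{j-1}$. The same symbols are used on $I$. With $\delta_t$ the Dirac mass, let
\[
\varphi_{j,t}=P_j(\cdot,t),\qquad e_{j,t}=\delta_t-\varphi_{j,t},\qquad j^*=\lfloor\log_2\nu\rfloor .
\]
We identify a function $f$ with the measure $f(t)dt$, and a kernel $C$ with its integral operator and with the form $C(\mu,\mu')=\iint C\,d\mu\,d\mu'$. We write $C_j=P_jCP_j$.

A \emph{pair} $\theta=(C,v)$ consists of a bounded covariance kernel $C$ on $D$ and a noise variance function $v$. The true pair $\theta_0$ consists of the covariance of $Z$ and of $\sigma^2$. A pair defines the filter
\[
F_\theta Y(t)=\big(C(t,T_i)\big)_i^\top V^{-1}Y,\qquad V=\big(C(T_i,T_{i'})\big)_{i,i'}+\operatorname{diag}\big(v(T_i)\big),
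\]
and the functions $\gamma_k[\theta](t)=v(t)+C(\delta_t,e_{k,t})$.

Two families of statistics are computed on the first subsample. The operator $\widetilde C_j$ is the average over the windows of
\[
\sum_{i\neq i'}\frac{Y_iY_{i'}}{\lambda\,\lambda_{ii'}}\ \varphi_{j,T_i}\otimes\varphi_{j,T_{i'}},
\]
where $\lambda_{ii'}=\lambda-1$ if $i$ and $i'$ belong to the same curve, and $\lambda_{ii'}=\lambda$ otherwise. Next, group the measurements on each curve, by index, into $\lfloor\lambda/2\rfloor$ disjoint couples $(Y,T),(Y',T')$. On each copy of $I$, the function $\widetilde\gamma_{jk}$ is the average over windows and couples of
\begin{equation}\label{eq:couple}
Y\{Y-P_k(T,T')Y'\}\,\varphi_{j,T}.
\end{equation}
For $h\in\Gg$, consider the following constraints, for all $t\in D$ and $0\leq k\leq j\leq j^*$:
\begin{gather}
C(t,t)\leq\ell,\qquad 1/\ell\leq v(t)\leq\ell,\qquad C(e_{j,t},e_{j,t})\leq\ell\,2^{-2jh},\label{eq:C1}\\
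\pm(C_j-\widetilde C_j)\preceq\tfrac14(2^j/\nu)^{1/2}(C_j+\eta)\quad\text{on }E_j,\label{eq:C2}\\
\|\gamma_k[\theta]-\widetilde\gamma_{jk}\|^2\leq\ell^32^{-2jh}+2^j(2^k\eta+2^{-2kh})/\nu .\label{eq:C3}
\end{gather}
The pairs with $C\in E_{j^*}\otimes E_{j^*}$ and $v\in E_{j^*}$ that satisfy them form a finite-dimensional closed convex set $\mathcal S(h)$, which shrinks as $h$ grows. Take the largest $h\in\Gg$ for which $\mathcal S(h)$ is not empty, and let $\widehat\theta$ be its element of least $\LL^2$ norm. If there is no such $h$, let $\widehat\theta=(0,1)$. On any window outside the first subsample, we set
\[
\widehat Z=F_{\widehat\theta}Y,\qquad Z^*=F_{\theta_0}Y .
\]

\subsection{Adaptive recovery}

For the curve at time $n$, let $y_{j,n}=\lambda^{-1}\sum_iY_{n,i}Q_j(\cdot,T_{n,i})$. Let $\check X$ be the last curve of $\widehat Z$ on the target window. For each $j$ with $2^j\leq\lambda$, replace $Q_j\check X$ by its projection on the ball of $Q_j\Hh$ with center $y_{j,N}$ and radius $\ell^4(2^j/\lambda)^{1/2}$. Clipping the resulting function gives $\widehat X_N$. The projections are needed only when $\lambda>N^a$.

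\subsection{Adaptive forecasting}

We regress each level of the next curve on the reconstructed window. Fix $h\in\Gg$ and $j\leq j^*$. Let $\varsigma_j=2^{-2jh}+2^j/\lambda$, and let $r_j>0$ be the unique solution of
\begin{equation}\label{eq:rj}
\min(1,\lambda r^{-2h-1})\,\min(2^{-2jh},2^jr^{-2h-1})=\varsigma_j\,r/\nu .
\end{equation}
The ridge penalty is $\tau_j=r_j^{-2h-1}\min(1,\lambda r_j^{-2h-1})$. For the $b$-th block of the second subsample, let $\phi_b$ be $\widehat Z$ on its window and let $y_b$ be $y_{j,n}$ for its last curve. Following \citet{vovk2001} and \citet{azoury2001}, define
\[
S_b=N_1\tau_j\Id+\sum_{b'\leq b}\phi_{b'}\otimes\phi_{b'},\qquad
g_{j,b}(\phi)=\sum_{b'<b}\big\langle\phi_{b'},(S_{b-1}+\phi\otimes\phi)^{-1}\phi\big\rangle\,y_{b'} .
\]
Let $f_h(\phi)$ be the function $\sum_{j\leq j^*}N_1^{-1}\sum_{b=1}^{N_1}g_{j,b}(\phi)$, clipped.

It remains to aggregate over $h$. For the $b$-th block of the third subsample, let $(\overline Y,T)$ be the first measurement on its last curve, with the response clipped, and let $l_b(h)=\{\overline Y-f_h(\widehat Z)(T)\}^2$. Let $\pi_b$ be the probability on $\Gg$ proportional to $\exp\{-\sum_{b'<b}l_{b'}(h)/(8\ell^2)\}$. With $\widehat Z$ computed on the target window, the forecast is
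\[
\widehat X_{N+1}=\frac1{N_1}\sum_{b=1}^{N_1}\sum_{h\in\Gg}\pi_b(h)f_h(\widehat Z).
\]

\section{Conclusions}

We have found the minimax exponents for recovery and forecasting of a discretely observed linear FTS, for every regularity and every polynomial relation between $N$ and $\lambda$. Adaptation costs at most a logarithmic factor, and does not require the regularity to be identifiable. The phase transitions are not those of mean and autocovariance estimation.

Several questions remain. The upper and lower bounds differ by a power of $\log N$, and the logarithmic tuning constants were chosen for the proofs and not for practical use. We have assumed centered curves, Gaussian errors, geometric dependence, and a uniform independent design with the same number of points on each curve. The common design, and a version of the rates for a regularity that varies over the domain, are not treated here.

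\appendix

\section{Technical lemmas}\label{app:lemmas}

\subsection{Conventions and tools}

In Appendices~\ref{app:lemmas} and \ref{app:upper}, $N$ is large and $2\leq\lambda\leq N^B$. The letter $c$ denotes constants that depend only on $(H,\overline H,L,\rho,B)$. We write $x\lesssim y$ if $x\leq c\,\ell^{c'}y$, where $c'$ depends only on $\overline H$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$, uniformly over the model and over $\lambda$.

\emph{Reduction to the grid.} Replacing $H$ by the nearest point of $\Gg$ below it enlarges the class and changes $R_d$ by a bounded factor. Our constants are uniform over exponents in $[H/2,H]$. We therefore assume $H\in\Gg$.

\emph{Reduction to independent blocks.} In each block, replace the innovations that precede the block by more than $m$ steps by independent copies, drawn separately for each block. The blocks become independent and keep their laws. Each curve changes by at most $c\rho^{2m}$ in mean squared norm. Given the design and both versions of the curves, the two data sets are Gaussian, and their Kullback--Leibler divergence has expectation at most $cN\lambda\rho^{2m}$. By Pinsker's inequality they can be coupled to agree outside an event of negligible probability.

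Our predictors are clipped, so such events change the risk by a negligible amount. From now on, except in Lemma~\ref{lem:forget}, the blocks are independent. By (H2), clipping a predictor increases its risk by at most a negligible amount.

\emph{Two inequalities.} If the $W_i$ are independent and centered in a Hilbert space and $p\geq2$, then \citep[Theorem~4.1]{pinelis1994}
\begin{equation}\label{eq:pinelis}
\Big\|\sum_iW_i\Big\|_p\leq c\Big\{\sqrt p\,\Big(\sum_i\EE\|W_i\|^2\Big)^{1/2}+p\,\big\|\max_i\|W_i\|\big\|_p\Big\}.
\end{equation}
We always take $p=\ell^2$. A maximum of polynomially many variables then costs a constant factor in $\LL^p$, and a variable exceeds $e$ times its $\LL^p$ norm with negligible probability. Next, let $\overline W$ be the mean of $N_1$ independent copies of a $k\times k$ matrix $W$ with $0\preceq W\preceq R$ and $\|\EE W\|\leq c$. The matrix Bernstein inequality \citep[Theorem~1.4]{tropp2012} gives
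\begin{equation}\label{eq:bernstein}
\PP(\|\overline W-\EE W\|>x)\leq2k\exp\{-N_1x^2/(cR)\},\qquad 0<x\leq1 .
\end{equation}

\emph{Elementary facts.} Comparison with an integral gives, for $b>1$ and $x,y>0$,
\begin{equation}\label{eq:sum}
\sum_{r\geq1}\min(x,yr^{-b})\leq\frac b{b-1}\,x^{1-1/b}y^{1/b}.
\end{equation}
The kernel $P_j(s,t)$ is bounded by $c2^j$, and vanishes unless $s$ and $t$ lie in the same dyadic interval. Hence $\|\varphi_{j,t}\|^2\leq c2^j$. By Taylor's formula, $\sup_t\|f(t)-P_jf(t)\|\leq c2^{-jH}$ for $f\in\Sigma(H,L)$.

A pair is \emph{admissible} if it satisfies \eqref{eq:C1}--\eqref{eq:C3} with $h=H$, and \eqref{eq:C1} also holds for all $j>j^*$. Write $s_r(\cdot)$ for the $r$-th singular value. If \eqref{eq:C1} holds for all $j$ with $h=H$, then
\begin{equation}\label{eq:eig}
\tr\{(\Id-P_j)C\}=\int_DC(e_{j,t},e_{j,t})\,dt\lesssim2^{-2jH},\qquad s_r(C)\lesssim r^{-a}.
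\end{equation}
The second bound follows from the first, from $\tr C\lesssim1$, and from $\sum_{r>\dim E_j}s_r(C)\leq\tr\{(\Id-P_j)C\}$. Finally, set
\[
J=\min\{\nu,(\nu\lambda^q)^{1/a}\},\qquad\text{so that}\qquad J^{-2H}\lesssim(N\lambda^q)^{-q}+N^{-2H}.
\]
Since $J^{a^2}\leq\nu^a\lambda^{a-1}$, we have
\begin{equation}\label{eq:J}
\big(J\lambda^{1-a}\nu^{-a}\big)^{1/(a+1)}\leq J^{-2H}.
\end{equation}

\subsection{Forgetting the past}

\begin{lemma}\label{lem:forget}
There are $c$ and $\varrho<1$, depending only on $L$ and $\rho$, such that for $d\in\{0,1\}$ and all $1\leq m\leq N$, the risk of the BLUP of $X_{N+d}$ based on the last $m$ curves exceeds that of $X^*_{N+d}$ by at most $c\varrho^m$.
\end{lemma}

\begin{proof}
Both risks depend only on covariances, so we may assume that the series is Gaussian. Shift time so that the last $m$ curves are $X_1,\dots,X_m$. Let $x_n=\EE(X_n\mid\xi_k,\,k\leq0)$ and $X_n^+=X_n-x_n$, so that $X_n^+=0$ for $n\leq0$. Let $\|\cdot\|_+$ be the norm of the reproducing kernel Hilbert space of the process $(n,t)\mapsto X^+_n(t)$. For $m\geq0$, define
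\[
\Ii_m=\min_f\Big\{\|f\|_+^2+\sum_{n=1}^m\sum_{i=1}^\lambda\frac{(x_n-f_n)^2(T_{n,i})}{\sigma^2(T_{n,i})}\Big\}.
\]
The minimizer $f^{(m)}$ is the BLUP formula of the model $X^+$ applied to the values $x_n(T_{n,i})$. Let $g^{(m)}=x-f^{(m)}$.

The conditional expectation of $X_{m+d}$ given $(\xi_k)_{k\leq0}$ and the data of curves $1,\dots,m$ is at least as accurate as the BLUP based on the whole past. It equals $g^{(m)}_{m+d}$ plus the BLUP formula of the model $X^+$ applied to these data. The second term is a linear predictor based on the last $m$ curves. By orthogonality, it suffices to show that $\EE\|g^{(m)}_{m+d}\|^2\leq c\varrho^m$.

The sequence $\Ii_m$ increases from $\Ii_0=0$. Set $u_m=\EE(\Ii_\infty-\Ii_m)$. Using $f^{(m)}$ as a competitor at later times gives $u_m\leq c\lambda\sum_{n>m}\EE\|g_n^{(m)}\|^2$. For $n>m$, both $x$ and $f^{(m)}$ satisfy \eqref{eq:AR} without the innovation. Solving this recursion, we get for $k\geq1$
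\[
g^{(m)}_{m+k}=\sum_{i=1}^k\Phi_{k-i}\sum_{l\geq0}\Psi_{i+l}\,g^{(m)}_{m-l},\qquad
\|g^{(m)}_{m+k}\|\leq L^2k\rho^k\sum_{l\geq0}\rho^l\|g^{(m)}_{m-l}\|,
\]
and therefore
\begin{equation}\label{eq:f1}
u_m\leq c\lambda\sum_{n>m}\EE\|g_n^{(m)}\|^2\leq c\lambda\sum_{l\geq0}\rho^l\,\EE\|g^{(m)}_{m-l}\|^2 .
\end{equation}
For $n\leq0$ we have $\EE\|g_n^{(m)}\|^2\leq L^2$. We claim that, for $1\leq n\leq m$,
\begin{equation}\label{eq:f2}
\lambda\,\EE\|g_n^{(m)}\|^2\leq c\,(u_{n-1}-u_m).
\end{equation}
The definition of $\Ii_m$ gives $\sum_ig_n^{(m)}(T_{n,i})^2\leq L(\Ii_m-\Ii_{n-1})$. Fix $T=T_{n,i}$, and let $g^-$ be the function $g_n^{(m)}$ computed without this design point. Let $\Gamma$ be the conditional covariance kernel of $X_n^+$ given the other measurements in the model $X^+$, so that $|\Gamma|\leq L^2$. Adding the point gives the update
\[
g_n^{(m)}=g^--g^-(T)\,\frac{\Gamma(\cdot,T)}{\sigma^2(T)+\Gamma(T,T)} .
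\]
Hence $|g^-(T)|\leq c|g_n^{(m)}(T)|$ and $\|g_n^{(m)}\|\leq\|g^-\|+c|g^-(T)|$. Since $T$ is independent of $g^-$, we have $\EE\|g^-\|^2=\EE g^-(T)^2$. Thus $\EE\|g_n^{(m)}\|^2\leq c\,\EE g_n^{(m)}(T)^2$. Summing over $i$ proves \eqref{eq:f2}.

By \eqref{eq:f1} and \eqref{eq:f2}, there is $c_1$ such that, for all $m\geq0$,
\[
\Big(1+c_1\sum_{l=0}^{m-1}\rho^l\Big)u_m\leq c_1\sum_{l=0}^{m-1}\rho^lu_{m-l-1}+c_1\lambda\rho^m .
\]
Choose $\varrho\in(\rho,1)$ with $c_1\sum_{l\geq0}\rho^l(\varrho^{-l-1}-1)\leq1/2$. Induction gives $u_m\leq2c_1\lambda\varrho^m$. Then \eqref{eq:f2} yields $\EE\|g_n^{(m)}\|^2\leq c\varrho^n$ for $1\leq n\leq m$, and the second inequality in \eqref{eq:f1} extends this to $n=m+1$.
\end{proof}

\subsection{Study of the constraints}

\begin{lemma}\label{lem:feasible}
Outside an event of negligible probability, $\theta_0$ and $\widehat\theta$ are admissible.
\end{lemma}

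\begin{proof}
Write $\theta_0=(C,\sigma^2)$ and $\theta_1=(C_{j^*},P_{j^*}\sigma^2)$. We show that both pairs are admissible. Then $\mathcal S(H)$ is not empty, so $\widehat\theta\in\mathcal S(H)$. For such a pair the last condition in \eqref{eq:C1} is trivial when $j>j^*$, and the lemma follows. Condition \eqref{eq:C1} holds for $\theta_0$ and $\theta_1$ by (H3).

\emph{Condition \eqref{eq:C2}.} It is the same for both pairs. On one window, let $z_n=\lambda^{-1}\sum_i Y_i\varphi_{j,T_i}$, the sum being over the $n$-th curve, and let $z=\sum_nz_n$. The unbiased statistic averaged in $\widetilde C_j$ equals $W_1+W_2-W_3$, where
\[
W_1=z\otimes z,\qquad W_2=\frac1{\lambda-1}\sum_nz_n\otimes z_n,\qquad W_3=\frac1{\lambda(\lambda-1)}\sum_iY_i^2\,\varphi_{j,T_i}\otimes\varphi_{j,T_i}.
\]
The last two operators are block diagonal, and $\int\varphi_{j,t}\otimes\varphi_{j,t}\,dt=P_j$. Hence $\EE W_2\preceq c\eta$ and $\EE W_3\preceq c\eta$, and so $\EE W_1\preceq C_j+c\eta$. Also $\|W_2\|+\|W_3\|\leq c\eta2^j\max_iY_i^2$. Applying \eqref{eq:pinelis} conditionally on $Z$, and then (H2), we get
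\begin{equation}\label{eq:z}
\|z-P_jZ\|_p\leq c\big\{p(m2^j/\lambda)^{1/2}+p^{3/2}2^{j/2}/\lambda\big\}\leq c\,\ell^3(2^j/\lambda)^{1/2}.
\end{equation}
The coordinates of $(C_j+\eta)^{-1/2}P_jZ$ have variance at most one, so its $\LL^p$ norm is at most $L(p\dim E_j)^{1/2}$.

It follows that the three matrices $(C_j+\eta)^{-1/2}W_i(C_j+\eta)^{-1/2}$ have expectations of norm at most $c$, and norms at most $R=c\ell^62^j$ outside an event of negligible probability. Their second moments are polynomially bounded. So setting them to zero on that event changes their expectations by negligible amounts. Apply \eqref{eq:bernstein} with $x=(2^j/\nu)^{1/2}/13$. The exponent is of order $\ell^4$, which proves \eqref{eq:C2}.

\emph{Condition \eqref{eq:C3}.} Given $Z$, the statistic \eqref{eq:couple} has mean $P_j\{\sigma^2+Z(Z-P_kZ)\}$ on its copy of $I$. By Minkowski's inequality, its conditional second moment has $\LL^{p/2}$ norm at most $cp^22^{j+k}$. Its own $\LL^p$ norm is at most $cp2^{j/2+k}$. Moreover, $\|Z(Z-P_kZ)\|_p\leq cp\sqrt m\,2^{-kH}$. Apply \eqref{eq:pinelis} first conditionally on the curves, and then to the conditional means. As $2^k\leq\nu$, this gives
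\[
\|\widetilde\gamma_{jk}-P_j\gamma_k[\theta_0]\|_p^2
\leq c\Big\{\frac{p^3m2^{j+k}}{N_1\lambda}+\frac{p^42^{j+2k}}{(N_1\lambda)^2}+\frac{p^3m2^{-2kH}}{N_1}\Big\}
\leq \frac{c\,\ell^{10}}N\big(2^{j+k}\eta+2^{-2kH}\big).
\]
Now consider the bias. On a dyadic interval of length $2^{-k}$, the map $t\mapsto P_kZ(t)\in\LL^2(\PP)$ differs from a Taylor polynomial of $t\mapsto Z(t)$ by a polynomial bounded by $c2^{-kH}$. By Markov's inequality for polynomials, its H\"older norm of order $H$ on that interval is at most $c$. The same then holds for $\gamma_k[\theta_0]=\sigma^2+\EE\{Z(Z-P_kZ)\}$. Hence $|\gamma_k[\theta_0]-P_j\gamma_k[\theta_0]|\leq c2^{-jH}$ for $j\geq k$. Also $|\gamma_k[\theta_0]-\gamma_k[\theta_1]|\leq c2^{-j^*H}$. Since $D$ has measure $m=o(\ell^3)$, condition \eqref{eq:C3} holds for both pairs.
\end{proof}

\subsection{Perturbation of the BLUP}

Let $C$ and $C'$ be bounded covariance kernels. Primes denote objects built from $C'$. Set $U=C+\eta$, $\Delta=C-C'$, and
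\[
M=U'^{-1/2}\Delta U^{-1/2},\qquad \Jj=\Jj(C,C')=\|M\|_\HS^2 .
\]
Define the function $w_t=U^{-1}C(\cdot,t)$, the measure $r_t=\delta_t-w_t$, and the number $p_C(t)=C(\delta_t,r_t)$. We have $C(\cdot,r_t)=\eta w_t$. Consequently, for every $w\in\LL^2(D)$,
\begin{gather}
C(\delta_t-w,\delta_t-w)+\eta\|w\|^2=p_C(t)+\|U^{1/2}(w-w_t)\|^2,\label{eq:var}\\
\Delta(r'_t,r_t)=\{p_C(t)-\eta\langle w'_t,w_t\rangle\}-\{p_{C'}(t)-\eta\langle w'_t,w_t\rangle\}=p_C(t)-p_{C'}(t).\label{eq:pdiff}
\end{gather}
In particular, $0\leq C(r_t,r_t)\leq p_C(t)\leq C(t,t)$. For bounded $f$,
\begin{equation}\label{eq:res}
\int f\,dr_t=(\eta U^{-1}f)(t)\ \text{ for almost every }t,\qquad\text{and}\quad\|\eta U^{-1}\|\leq1 .
\end{equation}
Let $x_t=U^{1/2}w_t$, $y_t=U'^{-1/2}\Delta(\cdot,r_t)$ and $y'_t=U^{-1/2}\Delta(r'_t,\cdot)$. Write $C(s,t)=\langle A(s),A(t)\rangle$ with $A$ Hilbert-valued, and regard $A$ as an operator into $\LL^2(D)$, so that $C=AA^*$. Since $0\preceq A^*U^{-1}A\preceq\Id$, every Gram matrix of the $x_t$ satisfies
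\begin{equation}\label{eq:gram}
\big(\langle x_{t_i},x_{t_{i'}}\rangle\big)_{i,i'}=\big(\langle A(t_i),A^*U^{-1}A\,A(t_{i'})\rangle\big)_{i,i'}\preceq\big(C(t_i,t_{i'})\big)_{i,i'} .
\end{equation}
By \eqref{eq:res} and $U,U'\succeq\eta$,
\begin{equation}\label{eq:ybounds}
\int\|y_t\|^2dt=\|\eta MU^{-1/2}\|_\HS^2\leq\eta\Jj,\qquad\int\|y'_t\|^2dt\leq\eta\Jj,\qquad\iint\Delta(r'_s,r_t)^2\,ds\,dt\leq\eta^2\Jj .
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\theta=(C,v)$ and $\theta'=(C',v')$ be fixed pairs satisfying the first two conditions in \eqref{eq:C1}. If the window data are generated with the pair $\theta$, then
\[
\EE\|F_\theta Y-F_{\theta'}Y\|^2\lesssim\eta\,\Jj(C,C')+\|p_C+v-p_{C'}-v'\|^2 .
\]
\end{lemma}

\begin{proof}
Fix one copy of $I$ in $D$ and add an independent measurement to it. Let $V,V'$ be the matrices of the enlarged design, and let $\Omega,\Omega'$ be their inverses. Then $\Omega\preceq\ell$ and $\Omega_{ii}\geq1/V_{ii}\geq1/(2\ell)$, and likewise for $\Omega'$. By block inversion, the filter computed without the $i$-th measurement takes the value $Y_i-(\Omega Y)_i/\Omega_{ii}$ at $T_i$. By exchangeability, the risk on the chosen copy of $I$ equals
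\[
\frac1{\lambda+1}\,\EE\sum_i\Big\{\frac{(\Omega Y)_i}{\Omega_{ii}}-\frac{(\Omega'Y)_i}{\Omega'_{ii}}\Big\}^2
=\frac1{\lambda+1}\,\EE\sum_i\Big\{\frac{((\Omega-\Omega')Y)_i}{\Omega'_{ii}}+(\Omega Y)_i\frac{\Omega'_{ii}-\Omega_{ii}}{\Omega_{ii}\Omega'_{ii}}\Big\}^2,
\]
where $i$ runs over its $\lambda+1$ points. Given the design, $Y$ has covariance $V$ and $(\Omega Y)_i$ has variance $\Omega_{ii}$. So the conditional expectation of the sum is
\[
\lesssim\|(\Omega-\Omega')V^{1/2}\|_\HS^2+\|\Omega-\Omega'\|_\HS^2\lesssim\|V'^{-1/2}(V-V')V^{-1/2}\|_\HS^2 .
\]
Writing $\delta_s=w'_s+r'_s$ and $\delta_t=w_t+r_t$, we get
\[
\Delta(s,t)=\langle x'_s,Mx_t\rangle+\langle x'_s,y_t\rangle+\langle y'_s,x_t\rangle+\Delta(r'_s,r_t).
\]
By \eqref{eq:gram}, the map $\alpha\mapsto\sum_i(V^{-1/2}\alpha)_ix_{T_i}$ is a contraction, and so is its primed version. Using \eqref{eq:pdiff} on the diagonal, and now summing over the whole design, we obtain
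\begin{multline*}
\|V'^{-1/2}(V-V')V^{-1/2}\|_\HS^2\lesssim\Jj+\sum_i\big(\|y_{T_i}\|^2+\|y'_{T_i}\|^2\big)\\
+\sum_{i\neq i'}\Delta(r'_{T_i},r_{T_{i'}})^2+\sum_i(p_C+v-p_{C'}-v')^2(T_i).
\end{multline*}
By \eqref{eq:ybounds}, the expectation is $\lesssim\Jj+\lambda\|p_C+v-p_{C'}-v'\|^2$. Divide by $\lambda+1$ and sum over the $m$ copies of $I$.
\end{proof}

\subsection{Admissible pairs are close}

Let $(C,v)$ and $(C',v')$ be admissible. Let $U_j,U'_j,M_j,\Jj_j$ be the objects above for $(C_j,C'_j)$, with the operators restricted to $E_j$. For $j\leq j^*$, \eqref{eq:C2} gives $\pm(U_j-U_j')\preceq\frac14(2^j/\nu)^{1/2}(U_j+U_j')$. Hence
\begin{equation}\label{eq:equiv}
\tfrac12U_j\preceq U_j'\preceq2U_j,\qquad\|M_j\|^2\leq c\,2^j/\nu .
\end{equation}
Let $j_0=\lfloor\log_2J\rfloor\leq j^*$.

\begin{lemma}\label{lem:multi}
For any two admissible pairs, $\Jj_{j_0}\leq\Jj(C,C')\lesssim\lambda J^{-2H}$.
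\end{lemma}

\begin{proof}
Let $P$ and $Q$ be orthogonal projections with $PQ=0$. Compress $U$ to the range of $P+Q$. Let $U_P$ be its compression to the range of $P$, and set
\[
\beta=QCPU_P^{-1},\qquad S=QC^{1/2}\big(\Id-C^{1/2}PU_P^{-1}PC^{1/2}\big)C^{1/2}Q .
\]
Since $C^{1/2}PU_P^{-1/2}$ is a contraction, $0\preceq S\preceq QCQ$. The compression of $U$ equals $GG^*$, where
\[
G=\begin{pmatrix}U_P^{1/2}&0\\ \beta U_P^{1/2}&(S+\eta)^{1/2}\end{pmatrix}.
\]
The operator $M$ of the two compressions has the same singular values as $G'^{-1}G-(G^{-1}G')^*$. The upper left block of the latter is $U_P'^{-1/2}(U_P-U_P')U_P^{-1/2}$. Up to taking an adjoint, its other blocks are
\begin{gather*}
B_1=(S'+\eta)^{-1/2}(\beta-\beta')U_P^{1/2},\qquad B_2=(S+\eta)^{-1/2}(\beta-\beta')U_P'^{1/2},\\
B_3=(S'+\eta)^{-1/2}(S-S')(S+\eta)^{-1/2}.
\end{gather*}
So passing from $P$ to $P+Q$ increases $\Jj$ by $\sum_i\|B_i\|_\HS^2$.

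First take $P=P_{j-1}$ and $Q=Q_j$, with $1\leq j\leq j_0$. By \eqref{eq:equiv}, $\|B_i\|^2\leq\|M_j\|^2\leq c2^j/\nu$. Also by \eqref{eq:equiv}, $U_P'^{-1/2}U_P^{1/2}$ and its inverse have norm at most $\sqrt2$. Therefore each $B_i$ is the sum of a term
\[
\lambda\,O_1\,(QC^{1/2})\,O_2\,C^{1/2}O_3,\qquad\|O_1\|,\|O_2\|,\|O_3\|\leq\sqrt2,
\]
and of a similar term with $C'$. By \eqref{eq:eig}, $s_r(QC^{1/2})^2\leq\|QC^{1/2}\|_\HS^2/r\lesssim2^{-2jH}/r$ and $s_r(C^{1/2})^2\lesssim r^{-a}$. We use the inequalities $s_{2r-1}(A_1A_2)\leq s_r(A_1)s_r(A_2)$ and $s_{2r-1}(A_1+A_2)\leq s_r(A_1)+s_r(A_2)$, and then \eqref{eq:sum}. They give
\[
\Jj_j-\Jj_{j-1}\lesssim\sum_{r\geq1}\min\big(2^j/\nu,\ \lambda^22^{-2jH}r^{-a-1}\big)\lesssim\lambda\big(2^j\lambda^{1-a}\nu^{-a}\big)^{1/(a+1)} .
\]
Moreover, $\Jj_0\leq\|M_0\|^2\dim E_0\lesssim1/\nu\leq\lambda J^{-2H}$. Summing over $j$ and using \eqref{eq:J}, we get $\Jj_{j_0}\lesssim\lambda J^{-2H}$.

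Now take $P=P_{j_0}$ and $Q=\Id-P$. We have $\|\beta U_P^{1/2}\|_\HS^2\leq\tr(QC)$. With \eqref{eq:equiv}, this gives $\|B_1\|_\HS^2+\|B_2\|_\HS^2\leq c\lambda\tr\{Q(C+C')\}$. Finally,
\[
\|B_3\|_\HS^2=\tr\big[\{(S'+\eta)^{-1}-(S+\eta)^{-1}\}(S-S')\big]\leq\lambda\tr(S+S')\leq\lambda\tr\{Q(C+C')\}.
\]
By \eqref{eq:eig}, these terms are $\lesssim\lambda J^{-2H}$.
\end{proof}

\begin{lemma}\label{lem:diag}
For any two admissible pairs, $\|p_C+v-p_{C'}-v'\|^2\lesssim J^{-2H}$.
\end{lemma}

\begin{proof}
Let $j=j_0$, $K=\min(\lambda^{1/a},J)$ and $k=\lfloor\log_2K\rfloor$. The definitions of $K$ and $J$ give
\begin{equation}\label{eq:K}
K\eta\leq K^{-2H},\qquad (J/\nu)K^{-2H}\leq J^{-2H}.
\end{equation}
We first pass from $C$ to $C_j$. Write $A_j=P_jA$, $A^\perp=A-A_j$ and $A(\mu)=\int A\,d\mu$. By \eqref{eq:C1}, $\|A(t)\|\lesssim1$ and $\|A^\perp(t)\|\lesssim J^{-H}$. Let $r_t^j$ be the measure $r_t$ built from $C_j$. By \eqref{eq:pdiff},
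\[
p_C(t)-p_{C_j}(t)=\langle A^\perp(r_t^j),A(r_t)\rangle+\langle A_j(r_t^j),A^\perp(r_t)\rangle .
\]
Here $\|A(r_t)\|^2\leq C(t,t)\lesssim1$, and likewise $\|A_j(r_t^j)\|\lesssim1$. Applying \eqref{eq:res} to the coordinates of $A^\perp$ gives $\|p_C-p_{C_j}\|^2\lesssim J^{-2H}$. Also $|\gamma_k[C,v]-\gamma_k[C_j,v]|\lesssim J^{-H}$. The same bounds hold for $C'$. By \eqref{eq:C3} and \eqref{eq:K}, it follows that
\[
\|\gamma_k[C_j,v]-\gamma_k[C'_j,v']\|^2\lesssim J^{-2H}.
\]
From now on, $\Delta,U,w_t,r_t,x_t,y_t$ and their primed versions refer to $(C_j,C_j')$. In view of \eqref{eq:pdiff}, it remains to bound the $\LL^2$ norm of
\[
\Delta(\delta_t,e_{k,t})-\Delta(r'_t,r_t)=\Delta(w'_t,r_t)+\Delta(r'_t,u_t)+\Delta(w'_t,u_t),\qquad u_t=w_t-\varphi_{k,t}.
\]
The absolute value of this expression is at most
\[
\|x'_t\|\,\|y_t\|+\big(\|y'_t\|+\|x'_t\|\,\|M_j\|\big)\,\|U^{1/2}u_t\| .
\]
By \eqref{eq:gram}, $\|x'_t\|\lesssim1$. By \eqref{eq:var} and \eqref{eq:K},
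\[
\|U^{1/2}u_t\|^2\leq\|A_j(t)-A_k(t)\|^2+\eta\|\varphi_{k,t}\|^2\lesssim K^{-2H}.
\]
By \eqref{eq:ybounds} and \eqref{eq:equiv}, the squared $\LL^2$ norm is therefore $\lesssim\eta\Jj_j+(J/\nu)K^{-2H}$. Lemma~\ref{lem:multi} and \eqref{eq:K} complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We condition on the first subsample and assume that the conclusion of Lemma~\ref{lem:feasible} holds. Let $C$ be the true covariance of a window. By Lemmas~\ref{lem:transfer}, \ref{lem:multi} and \ref{lem:diag}, on any other window,
\begin{equation}\label{eq:main}
\epsilon^2:=\EE\|\widehat Z-Z^*\|^2\lesssim J^{-2H}.
\end{equation}
By Lemma~\ref{lem:forget}, we may measure the excess risk against the BLUP based on the target window only.

\subsection{Recovery}

Given the design, $\check X$ is linear in the window data. By orthogonality, its excess risk is at most $\epsilon^2$. By \eqref{eq:z}, outside an event of negligible probability, each ball in the definition of $\widehat X_N$ contains $Q_jX_N$. The projections then do not increase the error at any level. If $\lambda\leq N^a$, we have $R_0=(N\lambda^q)^{-q}\geq N^{-2H}$, and the result follows from \eqref{eq:main}.

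Let $\lambda>N^a$, so that $R_0=\lambda^{-q}$. At a level with $2^j\leq\lambda^{1/a}$, the squared error after projection is at most $4\ell^82^j/\lambda$. At a higher level we have $j>j^*$, so $Q_j\check X=0$ and the squared error is at most $\|Q_jX_N\|^2$. The total risk is therefore $\lesssim\lambda^{1/a-1}+\lambda^{-2H/a}=2\lambda^{-q}$.

\subsection{Forecasting}

\emph{Step 1: aggregation.} On $[-\ell,\ell]$, the function $x\mapsto\exp\{-(\overline Y-x)^2/(8\ell^2)\}$ is concave. So, on the third subsample, the cumulative loss of the mixtures $\sum_h\pi_b(h)f_h$ exceeds that of $f_H$ by at most $8\ell^2\log|\Gg|$ \citep[Proposition~3.1]{cesa2006}. For a clipped predictor $f$ of the last curve $X$ of a block, $\EE\{\overline Y-f(T)\}^2$ equals $\EE\|X-f\|^2+\int\sigma^2$, up to a negligible term. Taking expectations and using convexity, the risk of $\widehat X_{N+1}$ exceeds that of $f_H(\widehat Z)$ by $\lesssim1/N\leq R_1$.

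We now take $h=H$ and bound the excess risk of $f_H(\widehat Z)$, before clipping, level by level. The levels $j>j^*$ contribute at most $\EE\|X-P_{j^*}X\|^2\lesssim N^{-2H}$. Fix $j\leq j^*$ and drop the index $j$ from $r_j$, $\tau_j$, $\varsigma_j$ and $g_{j,b}$. Let
\[
\kappa=\min(1,\lambda r^{-a}),\qquad\tau=\kappa r^{-a},\qquad\vartheta=\kappa\min(2^{-2jH},2^jr^{-a})=\varsigma r/\nu .
\]
Since $\min(2^{j(1-a)},2^jr^{-a})\leq r^{1-a}$, we have $\vartheta\leq\tau r$. Hence
\begin{equation}\label{eq:tau}
\tau\geq\varsigma/\nu\geq1/(N\lambda).
\end{equation}

\emph{Step 2: the ridge inequality.} Let $h_b=\langle\phi_b,S_b^{-1}\phi_b\rangle\in[0,1)$. For every Hilbert--Schmidt operator $\Theta$,
\begin{equation}\label{eq:vaw}
\sum_b\|y_b-g_b(\phi_b)\|^2\leq\sum_b\|y_b-\Theta\phi_b\|^2+N_1\tau\|\Theta\|_\HS^2+\sum_bh_b\|y_b\|^2 .
\end{equation}
This is the inequality of \citet{vovk2001} and \citet{azoury2001}, and we recall the argument. By the Sherman--Morrison formula, adding the $b$-th observation increases the minimum of the penalized sum of squares by
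\[
(1-h_b)\|y_b\|^2-2\langle y_b,g_b(\phi_b)\rangle+\|g_b(\phi_b)\|^2/(1-h_b)\geq\|y_b-g_b(\phi_b)\|^2-h_b\|y_b\|^2 .
\]
Summing over $b$ gives \eqref{eq:vaw}.

All the $\phi_b$ lie in $E_{j^*}$, where $h_b\leq\log\det S_b-\log\det S_{b-1}$. By concavity, $\EE\sum_bh_b\leq\log\det(\Id+\Gamma/\tau)$, with $\Gamma=\EE(\widehat Z\otimes\widehat Z)$. By \eqref{eq:z}, (H2) and (H3), $\max_b\|y_b\|^2\lesssim\varsigma$ outside an event of negligible probability.

Given the curves of a block and its window data, $y_b$ has mean $Q_jX$. So differences of risks are the same for the targets $y_b$ and $Q_jX$. Let $X^\circ$ be the BLUP of $X$ based on the window. Given the design, $\Theta\widehat Z$ is linear in the data, so its excess risk is $\EE\|\Theta\widehat Z-Q_jX^\circ\|^2$. Take expectations in \eqref{eq:vaw} and use convexity. Up to a negligible term, the excess risk at level $j$ is
\begin{equation}\label{eq:level}
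\lesssim\EE\|\Theta\widehat Z-Q_jX^\circ\|^2+\tau\|\Theta\|_\HS^2+\frac\varsigma\nu\log\det(\Id+\Gamma/\tau).
\end{equation}

\emph{Step 3: choice of $\Theta$.} For a window $Z=(X_1,\dots,X_m)$, set $\Lambda Z=Q_j\sum_{k=1}^m\Psi_kX_{m+1-k}$. Then $\|\Lambda\|\leq c$ and $\|\Lambda\|_\HS^2\leq c2^j$. By \eqref{eq:AR}, $Q_jX^\circ=\Lambda Z^*$ up to a term that is negligible in mean square. The innovation is orthogonal to the past, so \eqref{eq:AR} also gives $\tr(\Lambda C\Lambda^*)=\EE\|\Lambda Z\|^2\leq c2^{-2jH}$.

Given the design, the covariance of $Z^*$ is bounded by $C$. Since $V^{-1}\preceq L$, it is also bounded by $L\sum_iC(\cdot,T_i)\otimes C(\cdot,T_i)$. Hence
\[
\EE(Z^*\otimes Z^*)\preceq C\qquad\text{and}\qquad\EE(Z^*\otimes Z^*)\preceq L\lambda C^2 .
\]
Let $\Pi$ be the spectral projection of $C$ for the eigenvalues larger than $r^{-a}$, and let $\Pi^\perp=\Id-\Pi$. The covariance of $\Pi^\perp Z^*$ is then bounded by $L\kappa\,\Pi^\perp C$. Take $\Theta=\Lambda\Pi$. We get
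\begin{gather*}
\EE\|\Theta\widehat Z-\Lambda Z^*\|^2\leq c\epsilon^2+c\kappa\tr(\Lambda\Pi^\perp C\Lambda^*)\leq c(\epsilon^2+\vartheta),\\
\tau\|\Theta\|_\HS^2\leq\tau\min\{\|\Lambda\|_\HS^2,\ r^a\tr(\Lambda C\Lambda^*)\}\leq c\vartheta .
\end{gather*}
By \eqref{eq:eig} and \eqref{eq:sum}, $\operatorname{rank}\Pi+r^a\tr(\Pi^\perp C)=\sum_i\min\{1,r^as_i(C)\}\lesssim r$. Write $\widehat Z=\Pi Z^*+(\widehat Z-\Pi Z^*)$. Then $\Gamma\preceq\Gamma_1+\Gamma_2$, where $\Gamma_1\succeq0$ has rank $\lesssim r$ and norm $\lesssim1$, and $\Gamma_2\succeq0$ has trace $\lesssim\tau r+\epsilon^2$. Using \eqref{eq:tau},
\[
\log\det(\Id+\Gamma/\tau)\leq\log\det(\Id+\Gamma_1/\tau)+\tr\Gamma_2/\tau\lesssim r+\epsilon^2\nu/\varsigma .
\]
So \eqref{eq:level} is $\lesssim\vartheta+\epsilon^2$.

\emph{Step 4: the size of $\vartheta$.} There are $j^*+1\lesssim1$ levels, so it remains to show that $\vartheta\lesssim R_1$. Let $x=2^j$. We have
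\[
\vartheta\leq x^{1-a},\qquad\vartheta\leq\lambda x^{1-a}r^{-a},\qquad\vartheta\leq xr^{-a},\qquad\vartheta\leq\lambda xr^{-2a}.
\]
If $x\geq J$, the first bound gives $\vartheta\leq J^{-2H}$. If $\lambda^{1/a}\leq x<J$, then $\vartheta\leq2xr/(\lambda\nu)$. Eliminating $r$ with the second bound gives $\vartheta^{a+1}\leq cx\lambda^{1-a}\nu^{-a}$, so $\vartheta\leq cJ^{-2H}$ by \eqref{eq:J}.

If $x<\lambda^{1/a}$, then $\vartheta\leq2x^{1-a}r/\nu$. Eliminating $r$ with the last two bounds gives
\[
\vartheta^{a+1}\leq c\,x^{1+a-a^2}\nu^{-a},\qquad\vartheta^{2a+1}\leq c\,x^{1+2a-2a^2}\lambda\nu^{-2a}.
\]
When $a^2\geq a+1$, both exponents of $x$ are nonpositive, and
\[
\vartheta\leq c\,\nu^{-1}\min\{\nu^{1/(a+1)},(\nu\lambda)^{1/(2a+1)}\}.
\]
When $a^2<a+1$, the first inequality and $x\leq\nu$ give $\vartheta\leq c\nu^{-2H}$. In every case $\vartheta\lesssim R_1$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

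In this appendix $J$ and $K$ are positive integers to be chosen, with either $J\geq K$ or $J=1$. The Euclidean norm is $|\cdot|$. The constants $c,c_1$, and those implied by $\asymp$, depend only on $H$.

\subsection{A family of models}

Fix a nonzero smooth function $\phi$ with $0\leq\phi\leq1$ and support in $(0,1)$. For $k\leq K$ and $j\leq J$, let
\[
\phi_k(t)=\phi(2Kt-k+1),\qquad\chi_j(t)=\phi(2Jt-J-j+1).
\]
These functions have disjoint supports, in $[0,1/2]$ and $[1/2,1]$ respectively. Their squared norms are $c_\phi/K$ and $c_\phi/J$, where $c_\phi=\|\phi\|^2/2$. Let $\omega\in[-1,1]^{J\times K}$ have rows $\omega_j$. With independent standard normal vectors $\zeta_n\in\mathbb R^K$ and $\zeta'_n\in\mathbb R^J$, set $\sigma\equiv1$ and
\[
X_n=\alpha K^{-H}\sum_k\zeta_{n,k}\phi_k+\sum_jG_{n,j}\chi_j,\qquad G_{n,j}=\beta\,\omega_j\cdot\zeta_{n-d}+\gamma\zeta'_{n,j},
\]
where
\[
\gamma\in\{0,\alpha J^{-H}\},\qquad\beta^2=\epsilon\,(J/K)\max(J,K)^{-a},\qquad0<\epsilon\leq\alpha^2 .
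\]
Each bump of width $w$ has an amplitude with standard deviation at most $c\alpha w^H$. We can thus fix $\alpha\in(0,1]$, depending only on $H$, so that (H3) holds.

If $d=0$, the curves are independent. If $d=1$, the series is FAR(1). Its operator $\Psi$ maps $\phi_k$ to $(\beta K^H/\alpha)\sum_j\omega_{jk}\chi_j$ and vanishes on the orthogonal complement of the $\phi_k$. So $\|\Psi\|^2=\beta^2K^a\|\omega\|^2/(\alpha^2J)$. For $R\geq1$, let
\[
\mathcal W=\{\omega:\|\omega\|^2\leq R^2\max(J,K)\}.
\]
On $\mathcal W$ we have $\|\Psi\|^2\leq\epsilon R^2/\alpha^2$. Hence all the models with $\omega\in\mathcal W$ belong to $\mathcal P(H,L,\rho)$ if $\epsilon\leq(\alpha\rho/R)^2$. We will choose $R$ first and $\epsilon$ afterwards.

Let $u_n$ be the conditional mean of $\zeta_n$ given the design of curve $n$ and its measurements in $[0,1/2]$. It does not depend on $\omega$. Given the design, its coordinates are independent centered normal variables with variances
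\[
s_{n,k}=\mu_{n,k}/(1+\mu_{n,k}),\qquad\mu_{n,k}=\alpha^2K^{-2H}\sum_i\phi_k(T_{n,i})^2 .
\]
The variable $\mu=\mu_{n,k}$ is a sum of independent terms in $[0,1]$, so $\EE\mu^2\leq\EE\mu+(\EE\mu)^2$. By the Cauchy--Schwarz inequality, $\EE\mu/(2+\EE\mu)\leq\EE s_{n,k}\leq\min(1,\EE\mu)$. Thus
\[
\kappa:=\EE s_{n,k}\asymp\min(1,\lambda K^{-a}).
\]
Set $u=u_N$, so that $\EE|u|^2=\kappa K$, and let $g_\omega=\beta\sum_j(\omega_j\cdot u)\chi_j$. If $d=1$, then $\zeta_N$ enters the data only through the first half of curve $N$, and $X^*_{N+1}=g_\omega$. From now on, norms of functions are taken over $[1/2,1]$.

\subsection{A Bayes risk bound}

Give the entries of $\omega$ independent priors with density $\cos^2(\pi x/2)$ on $[-1,1]$, whose Fisher information is $\pi^2$. In each case below we give the statistician additional data. We also specify a part $\mathcal A$ of the enlarged data which determines $u$ and whose law does not depend on $\omega$. Given $\mathcal A$, the likelihood is Gaussian, and we denote by $\mathbf I_j$ its Fisher information matrix for $\omega_j$. We will check that
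\begin{equation}\label{eq:fisher}
\EE(u^\top\mathbf I_ju)\leq c\,\kappa K,
\end{equation}
where the expectation includes the prior.

Assume \eqref{eq:fisher}. We argue as in the van Trees inequality \citep{gill1995}, with a random direction. Let $\mathsf S_j$ be the derivative of the logarithm of prior times likelihood, with respect to $\omega_j$, in the direction $u$. For any statistic $\psi$ with finite risk, integration by parts gives $\EE\{(\psi-\omega_j\cdot u)\mathsf S_j\}=\EE|u|^2$. Moreover, $\EE\mathsf S_j^2=\pi^2\EE|u|^2+\EE(u^\top\mathbf I_ju)$. By the Cauchy--Schwarz inequality, $\EE(\psi-\omega_j\cdot u)^2\geq\kappa K/c$. Summing over $j$, every predictor satisfies
\[
\EE\|\widehat X-g_\omega\|^2\geq2c_1\beta^2\kappa K,
\]
where $c_1>0$ depends neither on $R$ nor on $\epsilon$.

We now restrict the bound to $\mathcal W$. If $J=1$, every $\omega$ lies in $\mathcal W$. Let $J\geq K$, and note that $\|g_\omega\|^2\leq c_\phi\beta^2|u|^2\|\omega\|^2/J$. Project $\widehat X$ on the centered ball of squared radius $c_\phi\beta^2R^2|u|^2$. This does not increase the loss when $\omega\in\mathcal W$. When $\omega\notin\mathcal W$, the loss becomes at most $4c_\phi\beta^2|u|^2\|\omega\|^2/J$.

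The entries of $\omega$ are independent, centered and bounded. Hence $\PP\{\|\omega\|>c(\sqrt J+x)\}\leq2e^{-x^2}$ for $x>0$ \citep[Theorem~4.4.5]{vershynin2018}. It follows that $\EE(\|\omega\|^2J^{-1}\mathbf 1\{\omega\notin\mathcal W\})\to0$ as $R\to\infty$, uniformly in $J\geq K$. Since $u$ is independent of $\omega$, we can fix $R$ so that every predictor satisfies
\begin{equation}\label{eq:bayes}
\sup_{\omega\in\mathcal W}\EE_\omega\|\widehat X-g_\omega\|^2\geq c_1\beta^2\kappa K .
\end{equation}

\subsection{Choice of the dimensions}

\emph{Case 1: the bound $R_0$, for $d=0$ and $d=1$.} Take
\[
K=\lceil\lambda^{1/a}\rceil,\qquad J=\max\{K,\lceil(N\lambda^q)^{1/a}\rceil\},\qquad\gamma=0 .
\]
Then $\kappa\asymp1$ and $\beta^2K=\epsilon J^{-2H}\asymp\epsilon R_0$. Reveal all the $\zeta_n$. Let $\mathcal A$ consist of these, the design, and the measurements in $[0,1/2]$. Then
\[
u^\top\mathbf I_ju=\beta^2\sum_{n,i}\chi_j(T_{n,i})^2(u\cdot\zeta_{n-d})^2 .
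\]
Given the design, $(u\cdot\zeta_n)^2$ has mean at most $K$ if $n<N$, and at most $\EE|\zeta_N|^4\leq3K^2$ if $n=N$. Hence $\EE(u^\top\mathbf I_ju)\leq c\lambda(N+K)J^{-a}\leq cK$, because $N\lambda\leq KJ^a$ and $\lambda\leq J^a$. This is \eqref{eq:fisher}. For $d=1$, \eqref{eq:bayes} shows that the minimax excess risk is at least $\epsilon R_0/c$.

For $d=0$, the BLUP on $[1/2,1]$ is $\beta\sum_j(\omega_j\cdot u^*)\chi_j$, where $u^*$ is the conditional mean of $\zeta_N$ given the original data. Let $\mathbf B$ be the matrix with rows $\beta\sum_j\chi_j(T_{N,i})\omega_j$, and let $\mathbf D=\operatorname{diag}(1-s_{N,k})$. Given the design, $u^*-u$ has covariance $\mathbf D\mathbf B^\top(\mathbf B\mathbf D\mathbf B^\top+\Id)^{-1}\mathbf B\mathbf D$. Therefore
\[
\EE_\omega|u^*-u|^2\leq\EE\|\mathbf B\|_\HS^2\leq\lambda\beta^2K\leq\epsilon K .
\]
So $\EE_\omega\|X_N^*-g_\omega\|^2\leq c_\phi R^2\epsilon\,\beta^2K$ on $\mathcal W$. Now use $\|\widehat X-X_N^*\|^2\geq\frac12\|\widehat X-g_\omega\|^2-\|X_N^*-g_\omega\|^2$ and \eqref{eq:bayes}. With $\epsilon$ a small enough constant, the theorem follows for $d=0$.

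\medskip
\emph{Case 2: the bound $N^{-2H}$, for $d=1$ and $\lambda\geq N^a$.} Take $J=K=N$ and $\gamma=\alpha J^{-H}$. Then $\kappa\asymp1$ and $\beta^2K=\epsilon N^{-2H}$. Keep $\mathcal A$ as in Case 1, and also reveal $G_{n,j}$ for $1\leq n\leq N$. The measurements in $[1/2,1]$ then carry no further information. We get
\[
\EE(u^\top\mathbf I_ju)=\beta^2\gamma^{-2}\sum_{n=0}^{N-1}\EE(u\cdot\zeta_n)^2=\epsilon\alpha^{-2}\kappa K .
\]
So \eqref{eq:fisher} holds, and \eqref{eq:bayes} gives the bound $\epsilon N^{-2H}/c$.

If $\lambda\leq N^a$, then $R_0=(N\lambda^q)^{-q}\geq N^{-2H}$. If $\lambda\geq N^a$, then $N^{-2H}\geq(N\lambda^q)^{-q}$. Thus Cases 1 and 2 account for the first two terms of $R_1$.

\medskip
\emph{Case 3: the last term of $R_1$.} Take $d=1$, $J=1$, $\gamma=\alpha$ and
\[
K=\lceil K_0\rceil,\qquad K_0=\min\{(N\lambda)^{1/(2a+1)},N^{1/(a+1)}\},
\]
so that $\beta^2=\epsilon K^{-a-1}$. This time the $\zeta_n$ stay hidden. Add a set of $\lambda$ measurements at time $0$, keeping only those in $[0,1/2]$. Let $\mathcal A$ consist of the design and of the measurements in $[0,1/2]$ at times $0,\dots,N$. Reveal $G_{1,1},\dots,G_{N,1}$. Given $\mathcal A$, these are independent normal variables with means $\beta\omega_1\cdot u_{n-1}$ and variances $\alpha^2+\beta^2\sum_k\omega_{1k}^2(1-s_{n-1,k})$. Hence
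\[
u^\top\mathbf I_1u\leq c\sum_{n=0}^{N-1}\Big[\beta^2(u\cdot u_n)^2+\beta^4\Big\{\sum_ku_{N,k}\,\omega_{1k}(1-s_{n,k})\Big\}^2\Big].
\]
The $\omega_{1k}$ are independent and centered, so the expectation is at most $cN(\beta^2\kappa+\beta^4)\kappa K$. We have $\beta^2\leq c\kappa$. Since $K\geq K_0$, we also have $N\beta^2\kappa\leq cN\min(K^{-a-1},\lambda K^{-2a-1})\leq c$. This proves \eqref{eq:fisher}. Since $K\leq2K_0$,
\[
\beta^2\kappa K\asymp\epsilon\min(K^{-a},\lambda K^{-2a})\geq\epsilon K_0/(cN).
\]
So \eqref{eq:bayes} gives the last term of $R_1$. The largest of the three bounds is at least a third of their sum, which completes the proof. \qed

\end{document}
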